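# Training a Hybrid Atmospheric Model without the True States: An Optimal Accuracy Guarantee for the Data Assimilation Cycle

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A hybrid model that combines a physics-based model with a reservoir computer gives much more accurate analyses when it is trained on the true states than when it is trained on analyses. We determine how much of this gap can be closed with sparse, noisy observations alone. The model is retrained by local ridge regressions whose targets are formed from weighted innovations. The dynamics may be nonlinear, the gain flow dependent, and the hybrid model imperfect. Two main conditions are needed: every grid point is observed with positive probability, and the assimilation cycle of the truth-trained model, run with the same gains, contracts by a factor $\lambda<1$ in a known norm. We prove that the mean-square background error, in excess of that of the optimal nonlinear filter, is asymptotically at most $1/(1-\lambda^2)$ times the excess error of the truth-trained model, and that the weighted bias tends to zero. No procedure that runs the physics-based model, or its adjoint, a subexponential number of times can guarantee a smaller factor. In contrast, repeated retraining on analyses can diverge even with the exact Kalman gain.

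**SIGNIFICANCE STATEMENT:** This study identifies the exact worst-case cost of training a hybrid model on observations instead of true states, and gives an adjoint-free procedure that attains it.

## 1. Introduction

*Hybrid weather prediction* models add a machine learning (ML) component to a physics-based model (e.g., Arcomano et al. 2022). Because the true atmospheric states are unknown, the ML component is usually trained on analyses from a data assimilation (DA) system. The trained model can then be put back into the DA system and retrained on the new analyses (Brajard et al. 2020; Wikner et al. 2021).

Elliott et al. (2025, hereafter E25) tested this iteration with a primitive-equation model and a local ensemble transform Kalman filter (LETKF). Training on the true states (their HYBRID-OPT experiment) reduced the near-surface temperature analysis error by 46.3%. Training on analyses (HYBRID-1) increased it by 2.4%, and retraining (HYBRID-2) increased it by 13.5%. Only training on the true states removed the biases. Their results raise the question of how closely a practical procedure can approach HYBRID-OPT.

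The closest theory is that of Bach (2026). For linear dynamics, a steady-state Kalman filter, and a constant model bias, he proved that repeated correction by the mean analysis increment removes all of the identifiable bias. He left open whether the iteration of a learned, state-dependent correction converges. Sanz-Alonso and Waniorek (2025) proved the long-time accuracy of ensemble filters with ML models, assuming that an accurate model is already available. Farchi et al. (2026) obtained forecast improvements by training on observations within 4D-Var, which requires the adjoint model.

We give a guarantee for the training process itself, and prove that its constant is optimal. The guarantee covers nonlinear dynamics, state-dependent model errors that the ML component cannot fully represent, and the feedback of the trained model on its own inputs.

Several ingredients come from earlier work. Regression on predictors generated by the model being trained is the pseudolinear regression of system identification (Ljung 1977). Ross et al. (2011) introduced the aggregation of such training data, and Sun et al. (2016) applied it to filtering. Their bounds compare with a competitor evaluated on the learner's states, whereas our competitor runs its own cycle. We also use inverse-probability weighting (Horvitz and Thompson 1952) and the log-determinant argument for recursive regression (Azoury and Warmuth 2001).

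The factor $1/(1-\lambda^2)$ is known for fixed-point equations projected on a fixed subspace (Tsitsiklis and Van Roy 1999), and Mou et al. (2020) proved statistical lower bounds for the linear case. In our problem the subspace changes with the weights, and the lower bound concerns the number of model runs. Its proof hides random directions in high dimension, following the tradition of Nemirovski and Yudin (1983).

Section 2 describes the model, the observations, and the training procedures. Section 3 states and proves the results. Section 4 gives our conclusions and the limitations of the study, which is entirely theoretical.

## 2. Methodology

### a. The hybrid model

The true state $v_t\in\mathbb R^n$, $t=1,\dots,T$, is an arbitrary random or deterministic sequence. The grid is divided into disjoint local domains, and domain $\ell$ has $n_\ell$ state variables. The background is

$$b_{t,\ell}=v^p_{t,\ell}+W_\ell\,\phi_{t,\ell}.\tag{1}$$

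The physics-based forecast $v_t^p$ and the predictors $\phi_{t,\ell}\in\mathbb R^{d_\ell}$ are computed from the earlier analyses. In an ensemble scheme they denote ensemble means. We assume that $|\phi_{t,\ell}|\le F$, where $|\cdot|$ is the Euclidean norm, and that one predictor is the constant 1. The collection $W$ of the local matrices has $N=\sum_\ell n_\ell d_\ell$ entries and Frobenius norm $\|W\|_F$.

The model of E25 corresponds to $\phi=(1,v^p,r)$ and $W_\ell=(0,\;W^p_\ell-I,\;W^r_\ell)$, where $r$ is the reservoir state. The reservoir state is bounded, and the copy of $v^p$ in $\phi$ can be clipped outside the physically plausible range.

### b. The observations

Let $\mathbb E_t$ denote expectation conditional on everything available before the observations of cycle $t$. A quantity determined by this information is called *predictable*. The background of the optimal nonlinear filter is $m_t=\mathbb E_tv_t$.

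Let $y_t\in\mathbb R^n$ contain the values that would be reported if every variable were observed. We assume that $\mathbb E_ty_t=m_t$ and that the conditional covariance matrix of $y_t$ is at most $\sigma^2I$. Only the components in a set $I_t$ are reported. Given the past, $I_t$ is independent of $y_t$ and contains component $i$ with a known probability

$$\pi_{t,i}\ge p>0.\tag{2}$$

A fixed network with one additional, randomly placed sounding per cycle satisfies Eq. (2).

Let $D_t$ be diagonal, with entries $1/\pi_{t,i}$ for $i\in I_t$ and zero otherwise. The weighted innovation $z_t=D_t(y_t-b_t)$ uses only reported values, and

$$\mathbb E_tz_t=-e_t,\qquad e_t=b_t-m_t.\tag{3}$$

### c. The DA scheme

The analysis is

$$a_t=b_t+K_t(y^o_t-H_tb_t),\tag{4}$$

where $y_t^o$ contains the assimilated observations, which need not include the randomly placed ones. The gain $K_t$ may depend in any way on the information available at cycle $t$, as it does in the LETKF.

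The user also supplies predictable symmetric matrices $\Lambda_t$ with $\mu I\preceq\Lambda_t\preceq I$ and $\mu>0$. A natural choice is a multiple of the inverse background error covariance matrix.

### d. The training procedures

*(i) HYBRID-OPT.* The weights are fitted by regression to a true trajectory. We treat them as fixed; if they come from a random earlier period, all statements are conditional on that period.

*(ii) HYBRID-1, HYBRID-2, and so on.* The observations of the training period are assimilated with the current model. The weights are then refitted with the new analyses as targets, and the two steps are repeated.

*(iii) HYBRID-OBS.* This is the proposed procedure. The record is divided into $J=T/\tau$ periods of $\tau$ cycles. During period $j$ the DA system runs with frozen weights $W^{(j)}$, starting from any fixed $W^{(1)}$. At the end of the period, $W_\ell^{(j+1)}$ is chosen to minimize

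$$\sum_{t\le j\tau}\big|v^p_{t,\ell}+W_\ell\phi_{t,\ell}-(b_t+\omega\Lambda_tz_t)_\ell\big|^2+\beta\|W_\ell-W^{(1)}_\ell\|_F^2,\tag{5}$$

using the archived forecasts and predictors. A single hyperparameter $\alpha\in(0,1)$ determines

$$\omega=\frac1{\alpha\mu},\qquad\beta=\frac{2F^2(\tau+1/p)}{\alpha^2\mu^2}.\tag{6}$$

Equation (5) is a local ridge regression, as in E25, with the analysis replaced by $b_t+\omega\Lambda_tz_t$. It needs no model runs beyond those of one DA pass. Each period is an out-of-sample test of a frozen model, and $\tau=1$ gives online training.

### e. Verification statistics

*(i) Excess error and bias.* For sequences of vectors, define

$$\langle x,x'\rangle=\frac1T\sum_{t=1}^T\mathbb E\,x_t^{\mathsf T}\Lambda_tx'_t,\qquad\|x\|^2=\langle x,x\rangle.$$

All states and backgrounds are assumed to have finite second moments. Every predictable sequence $x$ satisfies

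$$\|x-v\|^2=\|m-v\|^2+\|x-m\|^2.\tag{7}$$

The first term on the right is unavoidable, so we call $\epsilon=\|b-m\|$ the *excess error* of HYBRID-OBS. Its *weighted bias* is

$$\bar e=\frac1T\sum_t\mathbb E\,\Lambda_t(b_t-v_t)=\frac1T\sum_t\mathbb E\,\Lambda_te_t.$$

*(ii) The reference cycle.* Fix weights $W^\circ$, for example those of HYBRID-OPT. Let $\mathcal G_t(a)$ be the background that these weights produce from the analyses $a_1,\dots,a_{t-1}$. It includes the reservoir memory and uses the initial condition, and any ensemble perturbations, of the HYBRID-OBS run. The reference cycle is

$$b_t^\circ=\mathcal G_t(a^\circ),\qquad a_t^\circ=b_t^\circ+K_t(y_t^o-H_tb_t^\circ),$$

and its excess error is $\epsilon_\circ=\|b^\circ-m\|$. The two cycles thus share their gains. For a scheme with prescribed gains and no ensemble, the reference is exactly the DA experiment with weights $W^\circ$.

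*(iii) Contraction.* We call the reference cycle *$\lambda$-contracting*, with $0\le\lambda<1$, if

$$\|\mathcal G(a)-\mathcal G(a^\circ)\|\le\lambda\|b-b^\circ\|.\tag{8}$$

In words, an analysis step followed by a step of the reference model reduces differences on average. The model alone may be chaotic. No stability assumption is made about the models $W^{(j)}$ encountered in training.

## 3. Results

### a. Accuracy of the model trained on observations

#### 1) THE ERROR BOUND

**Theorem 1.** *Let $W^\circ$ be any fixed weights whose reference cycle is $\lambda$-contracting, and let $17\alpha\le1-\lambda^2$. Put*

$$\delta_T=\frac{2F^2(\tau+1/p)\|W^\circ-W^{(1)}\|_F^2+4\sigma^2Np^{-1}\log(1+T)}{\alpha\mu T}.$$

*Then HYBRID-OBS satisfies*

$$\epsilon^2\le\frac{\epsilon_\circ^2+\delta_T}{1-\lambda^2-9\alpha}\tag{9}$$

*and*

$$|\bar e|^2\le\kappa\,(\epsilon_\circ^2+2\delta_T),\qquad\kappa=2\alpha+\frac{4F^2(\tau+1/p)}{\alpha\mu T}.\tag{10}$$

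With $\alpha=T^{-1/2}$, bounded $\epsilon_\circ$, and the other constants fixed, these bounds become

$$\epsilon^2\le\frac{\epsilon_\circ^2}{1-\lambda^2}+O\!\left(\frac{\log T}{\sqrt T}\right),\qquad|\bar e|=O(T^{-1/4}).$$

This choice uses neither $W^\circ$ nor $\lambda$, so the same run competes with every contracting hybrid model. By Eq. (7), the same factor bounds the total mean-square background error. If some contracting model reproduces the optimal filter, a fixed $\alpha$ gives $\epsilon^2=O(T^{-1}\log T)$.

#### 2) DERIVATION OF THE BOUND

For $t$ in period $j$, define the predictable vector $u_t$ by $u_{t,\ell}=(W^{(j)}_\ell-W_\ell^\circ)\phi_{t,\ell}$. The first lemma uses only the regression, and the second only the contraction.

**Lemma 1.** *For every fixed $W^\circ$, contracting or not,*

$$2\langle u,e\rangle\le\alpha\|u\|^2+\alpha\epsilon^2+\delta_T.\tag{11}$$

*Proof.* Put $g_t=\Lambda_tz_t$. For each domain, omitting its index, define

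$$V_j=\beta I+\sum_{t\le j\tau}\phi_t\phi_t^{\mathsf T},\qquad\Gamma_j=\sum_{t\in j}g_{t}\phi_t^{\mathsf T},$$

where $t\in j$ means that $t$ is in period $j$. Subtracting consecutive normal equations of Eq. (5) gives

$$W^{(j+1)}=W^{(j)}+\omega\Gamma_jV_j^{-1}.$$

Let $L_j=\sum_\ell\|(W^{(j)}-W^\circ)V_{j-1}^{1/2}\|_F^2$. Expanding the square yields

$$L_{j+1}=L_j+\sum_{t\in j}\big(|u_t|^2+2\omega\,g_t^{\mathsf T}u_t\big)+\omega^2\sum_\ell\|\Gamma_jV_j^{-1/2}\|_F^2.\tag{12}$$

We now bound the last term. It can only increase if $V_j$ is replaced by $V_{j-1}$, which is known at the start of the period. Put $h_{t,\ell}=\phi_t^{\mathsf T}V_{j-1}^{-1}\phi_t\le F^2/\beta$. By Eq. (3), $g_t$ is the sum of $-\Lambda_te_t$ and a term of zero conditional mean. We apply the Cauchy–Schwarz inequality to the first part. The contributions of the second part at different times are orthogonal. Hence

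$$\sum_\ell\mathbb E\|\Gamma_jV_{j-1}^{-1/2}\|_F^2\le\frac{2\tau F^2}\beta\sum_{t\in j}\mathbb E|e_t|^2+2\sum_{t\in j}\sum_\ell\mathbb E\,h_{t,\ell}|g_{t,\ell}|^2.\tag{13}$$

Next write

$$g_t=-\Lambda_tD_te_t+\Lambda_tD_t(y_t-m_t).$$

The second term has zero mean given the past and $D_t$, so the cross terms vanish. Since $\mathbb E_tD_t^2\preceq I/p$, the first term has conditional mean square at most $|e_t|^2/p$, and the second has conditional covariance at most $\sigma^2I/p$. Therefore

$$\sum_\ell h_{t,\ell}\,\mathbb E_t|g_{t,\ell}|^2\le\frac{F^2}{\beta p}|e_t|^2+\frac{\sigma^2}p\sum_\ell n_\ell h_{t,\ell}.\tag{14}$$

Because $\beta\ge\tau F^2$, we have $V_j\preceq2V_{j-1}$. Applying $1-x\le-\log x$ to the eigenvalues of $V_j^{-1}V_{j-1}$ gives

$$\sum_{t\in j}h_{t,\ell}\le2\operatorname{tr}\big[V_j^{-1}(V_j-V_{j-1})\big]\le2\log\frac{\det V_j}{\det V_{j-1}}.$$

As $V_J\preceq(1+T)\beta I$, it follows that $\sum_{t\le T}h_{t,\ell}\le2d_\ell\log(1+T)$.

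Sum Eq. (12) over $j$ and take expectations. Equations (3), (13), and (14), with $L_{J+1}\ge0$ and $\Lambda_t\succeq\mu I$, give

$$2\omega T\langle u,e\rangle\le\beta\|W^\circ-W^{(1)}\|_F^2+\frac T\mu\|u\|^2+\frac{2\omega^2F^2(\tau+1/p)}{\beta\mu}T\epsilon^2+\frac{4\omega^2\sigma^2N}p\log(1+T).$$

Dividing by $\omega T$ and substituting Eq. (6) gives Eq. (11). ∎

**Lemma 2.** *If Eq. (8) holds and $0\le\theta\le1/8$, then*

$$2\langle u,e\rangle-\theta\|u\|^2\ge(1-\lambda^2-8\theta)\epsilon^2-\epsilon_\circ^2.\tag{15}$$

*Proof.* Put $\Delta=b-b^\circ$. Equation (1) is linear in the weights, so $b=\mathcal G(a)+u$ exactly. Thus $\Delta-u=\mathcal G(a)-\mathcal G(a^\circ)$, and $\|\Delta-u\|\le\lambda\|\Delta\|$. Since $\|e-\Delta\|=\epsilon_\circ$,

$$\begin{aligned}2\langle u,e\rangle&\ge2\langle\Delta,e\rangle-2\lambda\epsilon\|\Delta\|\\&=\epsilon^2+\|\Delta\|^2-\epsilon_\circ^2-2\lambda\epsilon\|\Delta\|\\&=(1-\lambda^2)\epsilon^2-\epsilon_\circ^2+(\|\Delta\|-\lambda\epsilon)^2.\end{aligned}$$

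Also,

$$\|u\|^2\le4\|\Delta\|^2\le8(\|\Delta\|-\lambda\epsilon)^2+8\epsilon^2.$$

Subtracting $\theta$ times this inequality from the previous one proves the claim. ∎

*Proof of Theorem 1.* Equation (11) and Eq. (15) with $\theta=\alpha$ give Eq. (9).

For the bias, fix $c\in\mathbb R^n$ and subtract it from the weights of the constant predictor in $W^\circ$. This changes $u_t$ to $u_t+c$. Lemma 1 for the modified weights, with $\|u+c\|^2\le2\|u\|^2+2|c|^2$ and the analogous inequality for the Frobenius norm, gives

$$2\langle u,e\rangle+2c^{\mathsf T}\bar e\le2\alpha\|u\|^2+\alpha\epsilon^2+2\delta_T+\kappa|c|^2.$$

Apply Lemma 2 to the original $W^\circ$ with $\theta=2\alpha$. Since $17\alpha\le1-\lambda^2$, we obtain

$$2c^{\mathsf T}\bar e-\kappa|c|^2\le\epsilon_\circ^2+2\delta_T.$$

The choice $c=\bar e/\kappa$ gives Eq. (10). ∎

#### 3) EXAMPLES OF CONTRACTING CYCLES

*(i) Kalman gains with inflation.* Write $|x|_C^2=x^{\mathsf T}Cx$. Let the background covariance $B_t$ be predictable, with eigenvalues in $[c_-,c_+]$ and $c_->0$, and let $R_t\succ0$. Put

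$$S_t=H_tB_tH_t^{\mathsf T}+R_t,\qquad K_t=B_tH_t^{\mathsf T}S_t^{-1},\qquad P_t=(I-K_tH_t)B_t.$$

Since $I-K_tH_t=P_tB_t^{-1}$,

$$|(I-K_tH_t)x|^2_{P_t^{-1}}=|x|^2_{B_t^{-1}}-|H_tx|^2_{S_t^{-1}}.\tag{16}$$

Suppose that the reference model is a continuously differentiable function of the latest analysis only. Suppose also that, for some $\eta>1$, its Jacobians $A$ on the segment from $a_t^\circ$ to $a_t$ satisfy $B_{t+1}\succeq\eta AP_tA^{\mathsf T}$. This holds, for instance, when the reference model is linear and the covariance is propagated with its matrix and inflated by $\eta$.

The matrix $B_{t+1}^{-1/2}AP_t^{1/2}$ then has norm at most $\eta^{-1/2}$. Integration along the segment and Eq. (16) give Eq. (8) with $\Lambda_t=c_-B_t^{-1}$ and $\lambda^2=1/\eta$. The asymptotic factor in Theorem 1 is therefore $\eta/(\eta-1)$.

For these gains the bound also carries over to the analyses. Let $a_t^m$ be the analysis computed from the optimal background $m_t$. Then $a_t-a_t^m=(I-K_tH_t)e_t$, and Eq. (16) gives

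$$\frac{c_-}T\sum_t\mathbb E|a_t-a_t^m|^2_{P_t^{-1}}\le\epsilon^2.$$

*(ii) Nudging.* Suppose that the reference model, including its reservoir memory, satisfies

$$\sum_t|\mathcal G_t(a)-\mathcal G_t(a')|^2\le C^2\sum_t|a_t-a'_t|^2.$$

Let the analysis move each component in $I_t$ a fraction $\nu\in(0,1]$ of the way to its observation. Then

$$\mathbb E_t|a_t-a^\circ_t|^2\le[1-p\nu(2-\nu)]\,|b_t-b_t^\circ|^2.$$

Equation (8) holds with $\Lambda_t=I$ and $\lambda^2=C^2[1-p\nu(2-\nu)]$, whenever this is less than one. Models with $C>1$ are allowed.

### b. Optimality of the bound

We next show that the factor $1/(1-\lambda^2)$ is not a defect of the regression. Consider any procedure, possibly randomized, that estimates the states from the observations and at most $Q$ *calls* to the physics-based model $M_t$. A call returns the value and the Jacobian of $M_t$ at any time and state chosen by the procedure. The procedure may reuse the whole observation record and need not produce a model of the form (1).

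**Theorem 2.** *Fix $\lambda\in(0,1)$. Let $n$ (even) and $T$ tend to infinity with $\log(Q+T)=o(n)$. For every such procedure there is a problem with a deterministic true trajectory, a time-dependent physics-based model, the single predictor $\phi=1$, and one error-free observation per cycle at a uniformly random component, for which the truth-trained cycle is $\lambda$-contracting with $\Lambda_t=I$ and*

$$\epsilon_\circ^2\le1-\lambda^2+o(1),$$

*while the mean-square error of the procedure is at least $1-o(1)$.*

In these problems $m_t=v_t$, so the excess error is the total error.

*Proof.* We draw the problem at random and show that some realization has the required properties.

*(i) Construction.* Put $k=n/2$, $c=(1-\lambda^2)^{1/2}$, and $\gamma=4[\log(Q+T)/k]^{1/4}$, so that $\gamma\to0$. Let $\xi$ be supported on the first $k$ components and $s_0,\dots,s_T$ on the last $k$. All their nonzero entries are independent and equal to $\pm k^{-1/2}$ with equal probability. The truth is $v_t=s_t$.

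Let $\Pi_t$ be the orthogonal projection on the plane spanned by the orthonormal vectors $\xi$ and $s_{t-1}$. Define a linear map $U_t$, isometric on this plane and zero on its orthogonal complement, by

$$U_t\xi=\lambda\xi+cs_t,\qquad U_ts_{t-1}=-c\xi+\lambda s_t.$$

Let $\operatorname{sh}(x,r)=\max(1-r/|x|,0)\,x$, with $\operatorname{sh}(0,r)=0$. This map is 1-Lipschitz in each argument. The physics-based model is

$$M_t(x)=\frac\lambda{1+\gamma}\,U_t\operatorname{sh}\big(\Pi_tx,\ \gamma(1+|x|)\big).$$

It has three properties:

- It is $\lambda$-Lipschitz.
- It satisfies $|M_t(x)-\lambda U_tx|\le3\gamma$ for $|x|\le1$.
- It vanishes on the open set $|\Pi_tx|<\gamma(1+|x|)$.

The DA scheme is nudging with any $\nu\in(0,1]$, started from $a_0=0$. Nudging does not increase differences, so Eq. (8) holds.

*(ii) Error of the truth-trained model.* Least squares on the true states gives the constant correction

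$$w^\circ=\frac1T\sum_t[s_t-M_t(s_{t-1})].$$

Since $s_t-\lambda U_ts_{t-1}=\lambda c\xi+c^2s_t$,

$$|w^\circ-\lambda c\xi|\le|\bar s|+3\gamma,\qquad\bar s=\frac1T\sum_{t=1}^Ts_t.$$

Define $x_t=\lambda c\xi+\lambda^2s_t$. Direct substitution shows that

$$x_t=\lambda U_tx_{t-1}+\lambda c\xi,\qquad|x_t|=\lambda,\qquad|x_t-v_t|=c.$$

Every component of $x_t-v_t$ has magnitude at most $k^{-1/2}$, so an analysis step moves $x_t$ by at most $k^{-1/2}$. Setting $b_0^\circ=0$, we obtain

$$|b_t^\circ-x_t|\le\lambda|b^\circ_{t-1}-x_{t-1}|+k^{-1/2}+6\gamma+|\bar s|.$$

Iterating and taking the root-mean-square over time gives

$$\epsilon_\circ\le c+\frac{T^{-1/2}+k^{-1/2}+6\gamma+|\bar s|}{1-\lambda}.\tag{17}$$

As $\mathbb E|\bar s|^2=1/T$, the event $|\bar s|\le T^{-1/4}$ has probability $1-o(1)$. On this event $\epsilon_\circ\le c+o(1)$.

*(iii) Error of an arbitrary procedure.* Consider a fictitious run with the same observations, in which every call returns a zero value and a zero Jacobian. Condition on all observed locations and values, and on the internal randomness of the procedure. The called states and the estimates $\tilde b_t$ of the fictitious run are then fixed. The signs of $\xi$, and all but at most one sign of each $s_t$, remain independent and symmetric.

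For a fixed $x$, an observed sign contributes at most $k^{-1/2}|x|\le\gamma|x|/4$ to $|x^{\mathsf T}s_t|$. Hoeffding's inequality for independent symmetric signs,

$$\Pr\Big(\big|\textstyle\sum_i\pm x_i\big|>r|x|\Big)\le2e^{-r^2/2},$$

then gives

$$\Pr\big(|x^{\mathsf T}s_t|>\gamma|x|/2\big)\le2e^{-k\gamma^2/32}.$$

The same bound holds for $\xi$. Apply it to the two inner products that determine $\Pi_tx$ for each call, and to $\tilde b_t^{\mathsf T}s_t$ for each $t$. The probability that any of them exceeds its bound is at most

$$(4Q+2T)e^{-k\gamma^2/32}=o(1).$$

Outside this exceptional event, every call of the fictitious run lies in the open set where $M_t$ vanishes. By induction over the calls, the actual run coincides with the fictitious one. Moreover, for every $t$,

$$|\tilde b_t-v_t|^2\ge|\tilde b_t|^2-\gamma|\tilde b_t|+1\ge1-\gamma^2/4.\tag{18}$$

Hence there is a realization of $\xi,s_0,\dots,s_T$ with $|\bar s|\le T^{-1/4}$ for which the actual estimates satisfy Eq. (18) with probability $1-o(1)$. Together with Eq. (17), this proves the theorem. ∎

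On these problems, Theorem 1 applies with $\sigma=0$, $F=\mu=1$, $p=1/n$, and $|w^\circ|\le2$. Taking $W^{(1)}=0$, $\tau=1$, $T=n^2$, and $\alpha=n^{-1/2}$ gives $\delta_T\to0$. HYBRID-OBS therefore attains the optimal factor with one call per cycle.

### c. Behavior of retraining on analyses

#### 1) DIVERGENCE WITH THE EXACT KALMAN GAIN

The iteration of E25 has no guarantee like Theorem 1 under the same hypotheses.

**Proposition 1.** *There is a fully observed, linear Gaussian problem with a constant model error and the exact Kalman gain, for which retraining on analyses diverges almost surely, while HYBRID-OBS has $\epsilon^2=O(T^{-1}\log T)$.*

*Proof.* Let the scalar truth be $v_t=A_tv_{t-1}+w^\circ+q_t$, with $A_t=0$ for odd $t$ and $A_t=-4$ for even $t$. The $q_t$ and the observation errors are independent standard normal variables, and $T$ is even. The hybrid model is $b_t=A_ta_{t-1}+w$. The Kalman filter has

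$$(B_t,K_t,P_t)=\begin{cases}(1,\ 1/2,\ 1/2),&t\text{ odd},\\(9,\ 9/10,\ 9/10),&t\text{ even}.\end{cases}$$

Put $x=w-w^\circ$. The difference $b_t-b_t^\circ$ equals $x$ at odd times and $-4(x/2)+x=-x$ at even times. The mean analysis increment is therefore

$$\zeta+\tfrac12\big(-\tfrac12x+\tfrac9{10}x\big)=\zeta+x/5,$$

where $\zeta$ is the mean increment for $w=w^\circ$.

Least-squares retraining adds the mean increment to $w$. Each retraining thus multiplies $x+5\zeta$ by $6/5$, and this quantity is initially nonzero with probability one. With a ridge parameter $\beta<T/5$, the multiplier is $6T/[5(T+\beta)]$, which still exceeds one.

The reference cycle is the optimal filter, so $\epsilon_\circ=0$. It satisfies the inflation condition of section 3a(3) with $\eta=9/8$, and Theorem 1 with fixed $\alpha$ gives the stated rate. ∎

Thus the convergence question of Bach (2026) has a negative answer once the gain varies in time, even if the ML component can represent the model error exactly.

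#### 2) CONVERGENCE WITH A STATIC GAIN

For a static gain, his convergence result extends to nonlinear models and time-dependent corrections, provided that the predictors are not recomputed between passes.

**Proposition 2.** *Let $B$, $R$, and $H$ be constant, with $H$ of full row rank, and define $S$, $K$, and $P$ as in section 3a(3). Suppose that the physics-based model satisfies*

$$|M(x)-M(x')|_{B^{-1}}\le|x-x'|_{P^{-1}},$$

*and that the same predictor vector $\phi_t$ is used for all variables and in every pass. Then, for any observation record, ridge retraining on analyses from $W=0$ converges geometrically with rate at most $\rho<1$, where $\rho^2$ is the largest eigenvalue of $S^{-1}R$.*

*Proof.* The regression target for $W\phi_t$ is

$$a_t-M(a_{t-1})=W\phi_t+K(y^o_t-Hb_t).$$

Every iterate therefore has the form $W=K\Theta$, and the next $\Theta$ is the ridge regression of $\Theta\phi_t+y_t^o-Hb_t$ on $\phi_t$.

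Compare two passes whose sequences $\Theta\phi_t$ differ by $x_t$ and whose backgrounds differ by $\Delta_t$. Their physics-based forecasts differ by $\Delta_t-Kx_t$, which is zero for $t=1$. The hypothesis and Eq. (16) give

$$\sum_t|\Delta_t-Kx_t|^2_{B^{-1}}\le\sum_t\big(|\Delta_t|^2_{B^{-1}}-|H\Delta_t|^2_{S^{-1}}\big).$$

Using $B^{-1}K=H^{\mathsf T}S^{-1}$ and $K^{\mathsf T}B^{-1}K=S^{-1}-S^{-1}RS^{-1}$, this becomes

$$\sum_t|x_t-H\Delta_t|^2_{S^{-1}}\le\sum_tx_t^{\mathsf T}S^{-1}RS^{-1}x_t\le\rho^2\sum_t|x_t|^2_{S^{-1}}.$$

The vectors $x_t-H\Delta_t$ are the differences between the regression targets. Ridge regression acts on their time index by a symmetric matrix with eigenvalues in $[0,1]$, so it cannot increase this norm. Retraining is therefore a contraction of the sequence $(\Theta\phi_t)_t$. The next weights are a Lipschitz function of that sequence, so they converge at the same rate. ∎

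#### 3) THE ROLE OF THE OBSERVING NETWORK

Convergence alone does not imply accuracy, and Eq. (2) cannot be dropped from Theorem 1. Suppose that one component is never observed. Take $M=0$ and $\phi=1$, and let the truth be constant, with that component equal to either $+1$ or $-1$. The truth-trained model is exact in both cases. The observations are identical, so every procedure has mean-square error at least 1 in one of them. This is the simplest case of the unidentifiable biases described by Bach (2026). The fixed network of E25 therefore admits no general guarantee relative to HYBRID-OPT.

## 4. Conclusions

We investigated how closely a hybrid model trained on observations can approach the same model trained on the true states. For a cycle that contracts by a factor $\lambda$, the smallest worst-case ratio of the excess mean-square errors achievable at subexponential cost is asymptotically $1/(1-\lambda^2)$. Local ridge regression on weighted innovations attains this ratio and drives the weighted bias to zero. Retraining on analyses can diverge under the same hypotheses.

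The results have four limitations:

- We have not verified the contraction condition for the model and LETKF of E25, and we do not claim that Proposition 1 explains the degradation they observed.
- For an ensemble filter, the reference model uses the gains and perturbations of the HYBRID-OBS run instead of generating its own.
- The bounds concern backgrounds and analyses. They do not cover longer forecasts.
- The term $\delta_T$ is small only if each grid point is observed many more times than there are local predictors. Thirty years of data with 6000-node reservoirs are not in that regime.

A natural next step is to repeat the experiments of E25 with some randomly relocated soundings, smaller reservoirs, and the training targets of Eq. (5).

*Data availability statement.* No data were generated or analyzed.
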